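\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\req#1{(\ref{#1})}
\def\br{{\boldsymbol\rho}}
\def\tr{\mathop{\rm tr}}
\def\dett{{\det}_2}
\def\FBR{F_{\rm BR}}

\begin{document}

\noindent{\bf\Large A Finite Casimir Force for a Dispersive Dielectric-diamagnetic Cylinder with Light Velocity Conservation and a Diffuse Boundary}

\vspace*{0.7cm}
\noindent PACS numbers: 03.70.+k, 12.20.-m

\vspace*{0.7cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract.}
We calculate the Casimir pressure on a cylinder with $\varepsilon\mu=1$ whose boundary has nonzero width. The mean pressure is attractive for every cross section, contrast and temperature. For dispersion of Sellmeier type it is finite, with no cutoff and no subtraction. For a thin circular wall it splits into an explicit surface tension term and the partial-wave sum of Brevik and Romeo, whose previously arbitrary angular momentum cutoff is thereby determined.

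\section{Introduction}

Vacuum fluctuations of the electromagnetic field produce forces within a single body as well as between separate ones. For penetrable bodies these self-forces usually diverge, even when dispersion is included. An example is the sharply bounded cylinder of radius $a$ with $\varepsilon\mu=1$, studied by Brevik and Nyland \cite{BN} and by Brevik and Romeo \cite{BR}. With $\hbar=c=1$, its surface force density is
\beq
\FBR(m_0)=-\frac{1}{4\pi^3a^4}\int_0^\infty\! dx\int_0^\infty\! dy\sum_{|m|\le m_0}S_m,
\qquad S_m=r\partial_r\ln(1-\xi^2g_m^2).
\label{BR}
\eeq
Here $\zeta$ is the imaginary frequency, $k$ is the axial momentum, and
\[
x=a\zeta,\quad y=ak,\quad r=\sqrt{x^2+y^2},\quad
\xi=\frac{\mu-1}{\mu+1},\quad g_m(r)=-r\,(I_mK_m)'(r).
\]
The derivative $r\partial_r$ is always taken at fixed material parameters. The sum diverges as $m_0\to\infty$. In Ref.~\cite{BR} it is stopped at $m_0=fa\omega_0$, where $\omega_0$ is the absorption frequency and $f$ is an unknown number of order one. Attraction is found numerically, and it is suggested that macroscopic theory cannot give a definite force.

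We show that it does give one once the boundary has a width. Our assumptions are the following.
\begin{itemize}
\item The medium is uniform along the $z$ axis and conserves the light velocity. With $\br$ the transverse position,
\beq
\mu=1/\varepsilon=e^{2\phi(\br,\zeta)} .
\eeq
The function $\phi$ is real, uniformly bounded and smooth in $\br$. It vanishes outside a fixed disc and is not identically zero. Neither circular symmetry nor weak contrast is assumed.
\item The force density ${\bf f}$ is the divergence of Maxwell's stress tensor. As in Ref.~\cite{BR}, electrostriction is left out, and field points are brought together at fixed $\zeta$ and $k$. We calculate the mean pressure
\beq
F=\frac{1}{2{\cal A}}\int d^2\rho\;\br\cdot{\bf f},
\label{defF}
\eeq
where ${\cal A}$ is the nominal area of the cross section. This is the force conjugate to a uniform dilation. For a sharp circular boundary and ${\cal A}=\pi a^2$ it is the usual surface force density.
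\end{itemize}

Some remarks will place the calculation among earlier ones.

\vspace{0.3cm}
1) Without dispersion, analytic regularization assigns a finite energy to the sharp cylinder \cite{MNN,KR,CPM}. It does so by discarding divergent terms. Candelas \cite{C} stressed that cutoff-dependent surface and curvature terms are physical, and Barton \cite{Ba} exhibited them for dilute dispersive bodies. The link between such terms and surface tension goes back to Milton \cite{M80}; see Ref.~\cite{MPBK} for a recent discussion.

2) Smoothing the boundary is not by itself a cure. Bordag, Kirsten and Vassilevich \cite{BKV} found that the heat kernel coefficient $a_2$ of a smooth dielectric is generically nonzero. The stress inside inhomogeneous dispersive media also diverges, and finite values have been obtained from it by subtraction schemes \cite{PXL,Pa,EL}.

3) For scalar fields, smooth walls and their sharp limit were studied by Graham {\it et al.}\ \cite{G}, and cylindrical shells of finite thickness in Ref.~\cite{CMK}. We borrow from this literature the use of Jost functions with the first Born term separated. Here that term will drop out of the force without being removed by hand.

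4) Our first result is that the divergent part of ${\bf f}$ contributes exactly zero to \req{defF}. What remains, Eq.~\req{F}, is negative. It obeys the two-sided bounds \req{bounds}, which give a necessary and sufficient condition for finiteness.

5) Our second result concerns a circular wall of half-width $\delta\to0$. To all orders in the contrast,
\beq
F=-\frac1a\left(\frac{\sigma_2}{\delta^2}+\sigma_0\right)+\FBR\!\left(f\,\frac a\delta\right)+o(1).
\label{main}
\eeq
The constants $\sigma_2>0$, $\sigma_0$ and $f$ do not depend on $a$ and are given by convergent integrals. To our knowledge neither result has been obtained before.

\vspace{0.3cm}
Sec.~2 derives the general expression for $F$. Its sign, its size and its thin-wall limit are worked out in Sec.~3 and discussed in Sec.~4. An appendix evaluates $f$ for weak contrast.

\section{Surface force density}

Let $\Gamma^E$ be the dyadic giving the electric field of an external polarization ${\bf d}$, and let $\Gamma^H$ be its magnetic counterpart. In Lifshitz theory \cite{DLP,Pa},
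\beq
{\bf f}=-\frac1{2\pi}\int_0^\infty\! d\zeta\int_{-\infty}^\infty\frac{dk}{2\pi}
\left[\tr\Gamma^E\,\nabla\varepsilon+\tr\Gamma^H\,\nabla\mu\right]
=\frac1{\pi^2}\int_0^\infty\! d\zeta\int_0^\infty\! dk\;N\,\nabla\phi ,
\label{f}
\eeq
with $N=\varepsilon\tr\Gamma^E-\mu\tr\Gamma^H$. The dyadics are singular at coincident points. We therefore evaluate them at $\br_{1,2}=\br\pm\boldsymbol\tau/2$, with weights $\sqrt{\varepsilon_1\varepsilon_2}$ and $\sqrt{\mu_1\mu_2}$, and let $\tau\to0$ after the $\br$ integration. The traces will turn out to be $O(\ln\tau)$, so the precise point at which smooth factors are evaluated is immaterial.

Maxwell's equations read ${\rm curl}\,{\bf E}=-\zeta\mu{\bf H}$ and ${\rm curl}\,{\bf H}=\zeta(\varepsilon{\bf E}+{\bf d})$. Put $\kappa^2=k^2+\zeta^2$ and
\[
{\cal M}_\pm=-\nabla\cdot e^{\pm2\phi}\nabla+\kappa^2e^{\pm2\phi},
\]
where $\nabla$ is two-dimensional from now on. Since $\varepsilon\mu=1$, the two polarizations separate:
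\beq
\begin{array}{c}
\kappa^2{\bf E}_\perp=-ik\nabla E_z-\zeta\mu\,\hat{\bf z}\times\nabla H_z-\zeta^2\mu\,{\bf d}_\perp,\\[1mm]
{\cal M}_-E_z=-\kappa^2d_z+ik\nabla\cdot{\bf d}_\perp,\qquad
{\cal M}_+H_z=\zeta\,\hat{\bf z}\cdot\nabla\times(\mu{\bf d}_\perp).
\end{array}
\eeq
If ${\cal G}_\pm$ is the kernel of ${\cal M}_\pm^{-1}$, it follows that for $\tau\ne0$
\beq
\tr\Gamma^E=-\kappa^2{\cal G}_--\frac{k^2}{\kappa^2}\nabla_1\!\cdot\!\nabla_2\,{\cal G}_-
+\frac{\zeta^2}{\kappa^2}\mu_1\mu_2\nabla_1\!\cdot\!\nabla_2\,{\cal G}_+ .
\eeq
The trace of $\Gamma^H$ is obtained by $\phi\to-\phi$. Hence
\beq
N=\sum_\pm\pm\,e^{\pm(\phi_1+\phi_2)}(\kappa^2+\nabla_1\!\cdot\!\nabla_2)\,{\cal G}_\pm .
\label{N}
\eeq

The usual Liouville substitution turns ${\cal M}_\pm$ into Schr\"odinger operators:
\beq
{\cal R}_\pm\equiv e^{\pm\phi}{\cal M}_\pm^{-1}e^{\pm\phi}=(-\Delta+V_\pm+\kappa^2)^{-1},\qquad
V_\pm=|\nabla\phi|^2\pm\Delta\phi .
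\label{R}
\eeq
The operators ${\cal R}_\pm$ are positive. Let $\nabla=\nabla_1+\nabla_2$ act on the midpoint. The differential equations for ${\cal R}$ in its two arguments give
$(\kappa^2+\nabla_1\!\cdot\!\nabla_2){\cal R}=\frac12(\Delta-V_1-V_2){\cal R}$. The upper-sign term of \req{N} is therefore
\beq
\left[\tfrac12(\Delta-V_1-V_2)+(\nabla\phi)_1\!\cdot\!(\nabla\phi)_2
-(\nabla\phi)_1\!\cdot\!\nabla_2-(\nabla\phi)_2\!\cdot\!\nabla_1\right]{\cal R}_+ .
\label{Nplus}
\eeq
Let $G=(-\Delta+\kappa^2)^{-1}$, with kernel $K_0(\kappa\tau)/2\pi$. The difference ${\cal R}_\pm-G=-GV_\pm{\cal R}_\pm$ has a continuous kernel with bounded gradient. Its midpoint derivatives are continuous too, because they only differentiate the factors $V_\pm$. Call its diagonal value $n_\pm(\br)$. Inserting ${\cal R}=G+({\cal R}-G)$ in \req{Nplus} and adding the lower-sign term, we find
\beq
N=-\frac1\pi\left[K_0(\kappa\tau)\Delta\phi+(\hat{\boldsymbol\tau}\cdot\nabla)^2\phi\right]
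+\sum_\pm\left[\pm\tfrac12\Delta n_\pm-\nabla\cdot(n_\pm\nabla\phi)\right]+o(1).
\label{Nexp}
\eeq

The first bracket is divergent and depends on the direction of splitting. In \req{defF}, however, it is integrated against $\chi=\br\cdot\nabla\phi$. For any constant direction ${\bf e}$, integration by parts gives
\beq
\int d^2\rho\,\chi\,\partial_{\bf e}^2\phi
=-\int d^2\rho\left[(\partial_{\bf e}\phi)^2+\tfrac12\br\cdot\nabla(\partial_{\bf e}\phi)^2\right]=0 .
\label{Poh}
\eeq
This is the two-dimensional case of Pohozaev's identity \cite{Po}. It removes the whole first bracket, for every $\tau$. Since $2\nabla\phi\cdot\nabla\chi\pm\Delta\chi=(2+\br\cdot\nabla)V_\pm$, we are left with
\beq
\lim_{\tau\to0}\int d^2\rho\,\chi N=\frac12\sum_\pm\tr\left[({\cal R}_\pm-G)(2+\br\cdot\nabla)V_\pm\right].
\label{vir}
\eeq

Next we introduce
\beq
w(\kappa)=\sum_\pm\ln\dett(1+GV_\pm).
\eeq
Here $\dett(1+X)=\det[(1+X)e^{-X}]$ is the modified Fredholm determinant. It exists for Hilbert-Schmidt operators $X$, and its variation is \cite{Si}
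\beq
d\ln\dett(1+X)=-\tr[(1+X)^{-1}X\,dX].
\label{ddet}
\eeq
By \req{ddet}, the trace in \req{vir} is the derivative of $\ln\dett(1+GV)$ under $V(\br)\to l^2V(l\br)$ at $l=1$. A change of variables shows that this substitution is equivalent to $\kappa\to\kappa/l$. So \req{vir} equals $-\frac12\kappa\partial_\kappa w$. Using \req{ddet} again, now with $\partial G/\partial\kappa^2=-G^2$, we arrive at
\beq
F=-\frac1{4\pi^2{\cal A}}\int_0^\infty\! d\zeta\int_0^\infty\! dk\;B,\qquad
B=\kappa\partial_\kappa w=2\kappa^2\sum_\pm\tr\left(GV_\pm{\cal R}_\pm V_\pm G\right).
\label{F}
\eeq
Nothing has been subtracted in reaching this formula.

\section{Calculation and results}

\subsection{Sign and bounds for an arbitrary profile}

Each trace in \req{F} is the trace of a positive operator. Thus $F<0$: {\it the force is attractive for every cross section, contrast and dispersion law.}

To estimate it, put $\psi_\pm=e^{\pm\phi}-1$ and $U_\pm=\Delta\psi_\pm=V_\pm e^{\pm\phi}$. Then $V_\pm{\cal R}_\pm V_\pm=U_\pm{\cal M}_\pm^{-1}U_\pm$. Comparison of quadratic forms gives
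\[
G/\mu_{\max}\le{\cal M}_+^{-1}\le G/\mu_{\min},
\]
where the extrema are taken over the plane at fixed $\zeta$. The same holds for ${\cal M}_-$ with $\varepsilon$ in place of $\mu$. It remains to calculate
\[
2\kappa^2\tr(GUGUG)=-\tfrac12(k\partial_k+\zeta\partial_\zeta)\tr(UGUG).
\]
Integration of $\tr(UGUG)$ with $\int_{-\infty}^\infty dk/2\pi$ produces the three-dimensional loop integral $\arctan(q/2\zeta)/4\pi q$, where $q$ is the momentum carried by $U$. Integrating the $k\partial_k$ term by parts, we obtain
\beq
\frac{J[\psi_+]}{\mu_{\max}}+\frac{J[\psi_-]}{\varepsilon_{\max}}
\;\le\;\int_0^\infty dk\,B\;\le\;
\frac{J[\psi_+]}{\mu_{\min}}+\frac{J[\psi_-]}{\varepsilon_{\min}},
\label{bounds}
\eeq
where, with $\tilde\psi$ the Fourier transform of $\psi$,
\beq
J[\psi]=\frac18\int\frac{d^2q}{(2\pi)^2}\,q^3\left[\arctan\frac q{2\zeta}+\frac{2q\zeta}{q^2+4\zeta^2}\right]|\tilde\psi({\bf q})|^2 .
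\label{J}
\eeq
The two sides of \req{bounds} differ by at most the factor $\mu_{\max}/\mu_{\min}$.

The bracket in \req{J} lies between constant multiples of $q/(q+\zeta)$. Hence {\it $F$ is finite if and only if}
\beq
\int_0^\infty d\zeta\int d^2q\,\frac{q^4}{q+\zeta}\left(|\tilde\psi_+|^2+|\tilde\psi_-|^2\right)<\infty .
\label{crit}
\eeq
If $\phi$ is a fixed profile times an amplitude $\phi_0(\zeta)$, this says that $\int^\infty\phi_0^2\,d\zeta/\zeta$ converges. Any power-law decay is enough, and Sellmeier's law gives $\phi_0=O(\zeta^{-2})$.

At nonzero temperature the $\zeta$ integral becomes a Matsubara sum. The sign and the bounds \req{bounds} hold for each term of that sum.

\subsection{Partial waves for a thin circular wall}

We return to zero temperature, set ${\cal A}=\pi a^2$, and take
\beq
\phi=\phi_0(\zeta)\,h(s),\qquad t=\ln(\rho/a),\qquad s=t/\eta,\qquad \delta=\eta a .
\eeq
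The smooth function $h$ decreases from $1$ for $s\le-1$ to $0$ for $s\ge1$, and $h'$ is even. We assume $\int_0^\infty(1+\zeta^2)\phi_0^2\,d\zeta<\infty$. In the core, $\xi=\tanh\phi_0$. Subscripts $s$ and $t$ will denote derivatives, and we abbreviate
\[
\begin{array}{c}
I=I_m(re^t),\qquad K=K_m(re^t),\qquad Q=m^2+r^2e^{2t},\\[1mm]
p=\sqrt{m^2+r^2},\qquad (M,R,P)=\eta\,(m,r,p).
\end{array}
\]

In the $m$th partial wave, $GV_\pm$ reduces to ${\cal K}v_\pm$ acting on $L^2(-1,1)$, where
\beq
{\cal K}(s,s')=\eta^{-1}I(s_<)K(s_>),\qquad v_\pm=\phi_s^2\pm\phi_{ss}.
\eeq
Thus $B=\sum_mr\partial_rw_m$, with
\beq
\begin{array}{c}
\displaystyle w_m=\sum_\pm\ln\dett(1+{\cal K}v_\pm)=L_m-T_m,\\
\displaystyle L_m=\sum_\pm\ln\det(1+{\cal K}v_\pm),\qquad T_m=2\int ds\,\phi_s^2\,{\cal K}(s,s).
\end{array}
\eeq
Each $r\partial_rw_m$ is a block of the positive trace in \req{F}, so every partial wave is attractive.

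A bar will denote the same quantities for a plane wall, whose kernel is $\bar{\cal K}=e^{-P|s-s'|}/2P$. They depend on $m$ and $r$ only through $P$. In particular $\bar T=\nu/P$, where $\nu=\int\phi_s^2\,ds$. We also define $\bar B=\int_{-\infty}^\infty dm\,r\partial_r\bar w$.

Differentiation of the addition theorem for $K_0$ gives
\beq
\sum_mg_m(r)\,e^{im\theta}=ZK_1(Z),\qquad Z=2r\sin(\theta/2).
\label{add}
\eeq
At $\theta=0$ this is $\sum_mg_m=1$. Consequently
\beq
\sum_mr\partial_rT_m=-\frac{2\nu}\eta=\int dm\,r\partial_r\bar T .
\label{sumT}
\eeq

We also need a form of $L_m$ that stays regular as $P\to0$. Let $u$ solve $u_{tt}=(Q+\phi_t^2+\phi_{tt})u$, with $u=I$ in the core. By the Jost-Pais theorem \cite{JP}, $\det(1+{\cal K}v_+)$ is the coefficient of $I$ in $u$ outside the wall. Write
\[
(u,\;u_t-\phi_tu)=A\,(I,I_t)+\tilde A\,(K,K_t),\qquad b=-2KK_t\tilde A .
\]
Put $g(s)=g_m(re^{\eta s})=-(IK)_t$. The Wronskian $I_tK-IK_t=1$ implies $1-g^2=-4II_tKK_t>0$. It also turns the equation for $u$ into
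\beq
A_s=\phi_s(gA+b),\qquad b_s=-\lambda b+\phi_s\left[(1-g^2)A-gb\right],
\label{sys}
\eeq
where $\lambda=\eta(\beta+Q/\beta)$ and $\beta=-K_t/K>0$. The initial values are $A(-1)=1$ and $b(-1)=0$, and the determinant is $A(1)$.

Now regard $g(s)$ and $\lambda(s)$ as arbitrary functions with $|g|\le1$ and $0\le\lambda\le{\rm const}$. Let ${\cal L}[g,\lambda]$ be the sum of $\ln A(1)$ over the two signs of $\phi_0$. Then $L_m={\cal L}[g,\lambda]$ for the actual coefficients, and $\bar L={\cal L}[0,2P]$. This functional has four properties.
\begin{enumerate}
\item It is smooth, and it and its derivatives in $g$ and $\lambda$ are $O(\phi_0^2)$ in the supremum norm. Indeed, $\omega=b/A$ satisfies $\omega_s=-\lambda\omega+\phi_s[1-(g+\omega)^2]$. Since $\phi_s$ has one sign, $|\omega|\le2$, and so $|\ln A|\le3|\phi_0|$. Moreover $A$ is analytic in the coefficients of \req{sys}, and ${\cal L}$ is even in $\phi_0$ and vanishes at $\phi_0=0$.
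\item It is even in $g$, because \req{sys} is unchanged when $\phi$, $g$ and $b$ all change sign.
\item For constant $g$ and $\lambda=0$ one has $A(1)=\cosh\phi_0\mp g\sinh\phi_0$. Hence ${\cal L}[g,0]-{\cal L}[0,0]=\ln(1-\xi^2g^2)$ and $\bar L(0)=-\ln(1-\xi^2)$.
\item ${\cal L}[0,\lambda]$ is invariant under $\lambda(s)\to\lambda(-s)$. To see this, iterate \req{sys} at $g=0$. The $n$th term of $A(1)$ is the integral of $\prod_{i=1}^{2n}\phi_s(s_i)\,\exp(-\sum_j\int_{s_{2j-1}}^{s_{2j}}\lambda)$ over $s_1<\dots<s_{2n}$, and $\phi_s$ is even.
\end{enumerate}

\subsection{Uniform asymptotic expansions}

The Debye expansions hold uniformly as $p\to\infty$, whether $m$ or $r$ is the large variable \cite{NIST}:
\beq
I=\frac{e^{\Phi}}{\sqrt{2\pi}\,Q^{1/4}}\left[1+\alpha+O(p^{-2})\right],\qquad
K=\frac{\sqrt{\pi/2}\;e^{-\Phi}}{Q^{1/4}}\left[1-\alpha+O(p^{-2})\right].
\label{Deb}
\eeq
Here $\Phi_t=\sqrt Q$ and $\alpha=(3-5m^2/Q)/(24\sqrt Q)$. They imply
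\beq
g_m=\frac{r^2}{2p^3}+O(p^{-3}),\qquad
S_m=\xi^2\,\frac{r^4(r^2-2m^2)}{2p^8}+O(\xi^2p^{-4}).
\label{Sas}
\eeq
All estimates below are uniform in $m$, $r$, $\zeta$, $|s|\le1$ and small $\eta$. They remain true after applying $r\partial_r$. The reason is that \req{Deb} may be differentiated term by term, and the Taylor remainders we use are integrals of bounded derivatives of smooth functionals.

\vspace{0.3cm}
\noindent{\it The region $P\le1$.}
From \req{Deb}, $\beta=\sqrt Q+O(1)$, so that $\beta+Q/\beta=2\sqrt Q+O(1/p)$. Expanding in $t=\eta s$, we get
\beq
\begin{array}{c}
\displaystyle g=O\Big(\frac1{1+p}\Big),\qquad g=g_m(r)+O\Big(\frac\eta{1+p}\Big),\\[3mm]
\displaystyle \lambda=2P+2\eta s\frac{R^2}P+O\Big(\frac\eta{1+p}\Big).
\end{array}
\eeq
For bounded $p$ these relations only require $g$, $\lambda/\eta$ and their derivatives in $\ln r$ to be bounded, which follows from the small-argument forms of $I_m$ and $K_m$.

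By properties 1 and 2,
\[
{\cal L}[g,\lambda]-{\cal L}[g,0]-{\cal L}[0,\lambda]+{\cal L}[0,0]=O(\phi_0^2\|g\|^2\|\lambda\|).
\]
Property 3 evaluates ${\cal L}[g,0]-{\cal L}[0,0]$ once $g$ is replaced by $g_m(r)$. In ${\cal L}[0,\lambda]$, the part of $\lambda$ that is odd in $s$ has no first-order effect, by property 4. Its second-order effect is $O(\phi_0^2\eta^2)$, and $\eta^2\le2\eta/(1+p)$ in this region. Altogether,
\beq
L_m-\bar L-\ln(1-\xi^2g_m^2)=O\Big(\frac{\phi_0^2\,\eta}{1+p}\Big).
\label{inner}
\eeq

\noindent{\it The region $P>1$.}
Here $p>1/\eta$, and $\alpha$ varies by $O(\eta/p)$ across the wall. The product of the two brackets of \req{Deb} in ${\cal K}$ is therefore $1+O(\eta^2)$. Expanding $\eta^2Q=P^2+R^2(e^{2\eta s}-1)$ in the other factors gives
\beq
{\cal K}=\bar{\cal K}+\eta{\cal K}_1+\eta^2{\cal K}_2,\qquad
{\cal K}_1=-\frac{R^2}{2P^2}(s+s')(1+P|s-s'|)\,\bar{\cal K}.
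\label{Kexp}
\eeq
All three kernels, including the remainder ${\cal K}_2$, are $O(P^{-1}e^{-P|s-s'|/2})$. Their Hilbert-Schmidt norms are thus $O(P^{-3/2})$. The inverse
\[
(1+\bar{\cal K}v_\pm)^{-1}=1-(-\partial_s^2+v_\pm+P^2)^{-1}v_\pm
\]
is uniformly bounded, because $-\partial_s^2+v_\pm=(\partial_s\mp\phi_s)^\dagger(\partial_s\mp\phi_s)\ge0$. We may therefore expand $w_m$ about $\bar w$ by means of \req{ddet}. Reflection of $s$ and $s'$ exchanges $v_+$ with $v_-$ and reverses the sign of ${\cal K}_1$, so the term of order $\eta$ vanishes. This leaves
\beq
w_m-\bar w=O(\phi_0^2\eta^2P^{-3}).
\label{outer}
\eeq
On the diagonal, ${\cal K}(s,s)=(2\eta\sqrt Q)^{-1}[1+O(p^{-2})]$, and the term odd in $s$ again drops out. Hence
\beq
T_m-\bar T=O\left(\phi_0^2\eta^2(1+R^2)P^{-3}\right).
\label{outerT}
\eeq

Two further facts follow from the same formulas. First, at any fixed $M$ and $R>0$ the kernel ${\cal K}_2$ converges as $\eta\to0$. So $\eta^{-2}r\partial_r(w_m-\bar w)$ and $\eta^{-2}r\partial_r(T_m-\bar T)$ have limits, which are approached locally uniformly. Second, for $n\ge0$,
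\beq
\bar L^{(n)}(P)=O\left(\phi_0^2(1+P)^{-1-n}\right).
\label{Lbar}
\eeq
For $P\le1$ this is property 1. For $P>1$ it follows from $\bar L=\nu/P+\bar w$, since $\partial_P^n\bar{\cal K}$ has Hilbert-Schmidt norm $O(P^{-3/2-n})$.

\subsection{Summation over angular momenta}

With $\Theta$ the step function, define
\beq
Y_m=r\partial_r(L_m-\bar L)-\Theta(1-|M|)\,S_m-\Theta(R-1)\,r\partial_r(T_m-\bar T).
\eeq
Using \req{sumT}, we have the exact identity
\beq
B=\bar B+\sum_{|m|\le1/\eta}S_m+\sum_mY_m
+\Big(\sum_m-\int dm\Big)\,r\partial_r\left[\bar L-\Theta(R-1)\bar T\right],
\label{split}
\eeq
in which the step function is not differentiated.

The last term is negligible. The Euler-Maclaurin formula bounds the difference between sum and integral by a constant times the integral of the modulus of the $j$th derivative in $m$, for any $j\ge1$. For $r\partial_r\bar L=R^2\bar L'/P$, Eq.~\req{Lbar} then gives $O(\phi_0^2\eta r^{2-j})$. We use $j=2$ for $r\le1$ and $j=4$ for $r>1$. For $r\partial_r\bar T$ the choice $j=4$ gives $O(\phi_0^2\eta^{-1}r^{-4})$, which is needed only for $r>1/\eta$. The last term of \req{split} is therefore $O(\phi_0^2\eta/(1+r^2))$, and it contributes $O(\eta)$ to $F$.

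For the third term, Eqs.~\req{Sas}, \req{inner}, \req{outer} and \req{outerT} give
\beq
\eta^{-2}|Y_m|\le{\rm const}\;\phi_0^2\left[\frac1{(\eta+P)(1+P)^2}+\frac{\Theta(1-|M|)}{(1+P)^2}\right].
\eeq
Regard $\sum_m\int dy\,Y_m$ as the integral of $\eta^{-2}Y_m$ over the half-plane $(M,\eta y)$, with an integrand that is piecewise constant in $M$. Since $P^2\ge M^2+\eta^2y^2$, the estimate supplies an integrable majorant independent of $\eta$ and $x$. At fixed $x$ we have $R-\eta y\to0$. By dominated convergence,
\beq
\int_0^\infty\! dy\sum_mY_m\;\longrightarrow\;
c(\phi_0)\equiv\int_{-\infty}^\infty\! dM\int_0^\infty\! dR\,\lim_{\eta\to0}\eta^{-2}Y_m .
\label{c}
\eeq
The limit does not depend on $x$. The left side is $O(\phi_0^2)$ uniformly, so the limit may be taken under the $\zeta$ integral.

This constant can be absorbed in the upper limit of the second term of \req{split}. From \req{Sas}, for large $|m|$,
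\beq
\int_0^\infty dy\,S_m\sim\frac{\xi^2}{|m|}\int_0^\infty dr\,\frac{r^4(r^2-2)}{2(1+r^2)^4}=\frac{3\pi\xi^2}{64|m|},
\label{harm}
\eeq
and the left side is $O(\xi^2/|m|)$ uniformly in $x$. Changing the upper limit from $1/\eta$ to $f/\eta$ thus adds $(3\pi/32)\xi^2\ln f$ as $\eta\to0$. The second and third terms of \req{split} together contribute $\FBR(f/\eta)+o(1)$ to $F$, provided that
\beq
\ln f=\frac{32}{3\pi}\;\frac{\int_0^\infty c(\phi_0)\,d\zeta}{\int_0^\infty\xi^2\,d\zeta}.
\label{lnf}
\eeq

It remains to treat $\bar B$. We use polar coordinates in the $(m,y)$ plane, put $X=\delta\zeta$, and integrate by parts:
\[
\int_0^\infty\! dy\,\bar B=\frac\pi{2\eta^2}\int_X^\infty\! dP\,(P^2+X^2)\,\bar w'
=-\frac\pi{\eta^2}\left[X^2\bar w(X)+\int_X^\infty\! dP\,P\bar w\right].
\]
Since $\bar w=\bar L-\nu/P$, the last bracket equals
\[
\int_0^\infty dP\,P\bar w+\left[X^2\bar L(X)-\int_0^XdP\,P\bar L\right].
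\]
The part in brackets is $O(\phi_0^2X^2)$ for all $X$, and it is asymptotic to $\frac12X^2\bar L(0)$ as $X\to0$. Dominated convergence in $\zeta$ shows that $\bar B$ contributes $-(\sigma_2/\delta^2+\sigma_0)/a+o(1)$ to $F$, where
\beq
\sigma_2=-\frac1{4\pi^2}\int_0^\infty\! d\zeta\int_0^\infty\! dP\,P\,\bar w(P),\qquad
\sigma_0=\frac1{8\pi^2}\int_0^\infty\! d\zeta\,\zeta^2\ln(1-\xi^2).
\label{sig}
\eeq
We have $\sigma_2>0$, because the eigenvalues $e$ of $\bar{\cal K}v_\pm$ are real and greater than $-1$, and $\ln(1+e)-e<0$ for $e\ne0$. This completes the derivation of \req{main}.

\subsection{Results for Sellmeier's law}

Let the core have $\mu=1+(\mu_0-1)/(1+\zeta^2/\omega_0^2)$ with $\mu_0>0$, as in Ref.~\cite{BR}. Then
\[
\xi=\frac{\xi_0}{1+\zeta^2/\omega_1^2},\qquad \xi_0=\frac{\mu_0-1}{\mu_0+1},\qquad
\omega_1=\omega_0\sqrt{\frac{\mu_0+1}2}.
\]
Here $1-\xi^2=(\zeta^2+\omega_0^2)(\zeta^2+\mu_0\omega_0^2)/(\zeta^2+\omega_1^2)^2$, so the integral for $\sigma_0$ is elementary:
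\beq
\sigma_0=-\frac{\omega_0^3}{24\pi}\left[1+\mu_0^{3/2}-2\left(\frac{1+\mu_0}2\right)^{3/2}\right].
\eeq
Equation \req{harm} gives
\beq
\FBR(fa/\delta)=-\frac{3\,\xi_0^2\,\omega_1}{512\pi a^3}\ln\frac a\delta+O(1).
\eeq
The coefficient can be checked against Table 1 of Ref.~\cite{BR}. In the units of that table it predicts $0.432\,\xi_0^2a\omega_1/m$ for the contribution of a large $m$. For $a\omega_0=5$ and $m=5$ this is $0.149$ at $\mu_0=0.2$ and $0.066$ at $\mu_0=0.4$. The tabulated values are $0.150$ and $0.067$.

\section{Conclusions and Further Discussion}

We collect the main points and their limitations.
\begin{itemize}
\item Macroscopic electrodynamics gives a definite mean pressure on a dispersive cylinder with $\varepsilon\mu=1$ and a diffuse boundary. The angular momentum sum converges without truncation. Attraction, which Ref.~\cite{BR} observed numerically for a sharp circular boundary, holds here for every cross section, contrast and temperature.

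\item The truncated sum \req{BR} is part of this pressure. Its cutoff is $m_0=fa/\delta$, and is therefore set by the width of the wall and not by the absorption frequency. The factor $f$ is fixed by \req{lnf}.

\item The surface tension that Refs.~\cite{M80,BR} expected to be hidden in the formalism appears explicitly, as the Laplace pressure in \req{main}. For a thin wall it dominates $\FBR$. Its finite part $\sigma_0$ is independent of the profile $h$ and is absent from the sharp-boundary formula.

\item Without dispersion, \req{crit} fails logarithmically, in keeping with the nonzero $a_2$ of Ref.~\cite{BKV}. For the present class of media, ordinary dispersion suffices to remove this divergence.

\item Only the mean pressure is claimed to be finite. By \req{Nexp}, the local force density still diverges, and deformations other than a dilation will in general feel that divergence. In particular, $\sigma_2/\delta^2+\sigma_0$ is the tension for a wall whose width scales with $a$. The identity \req{Poh} is special to two dimensions, so the argument does not extend to a ball. We have also not treated media with $\varepsilon\mu\neq1$.
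\end{itemize}

\appendix
\section{Appendix: the factor $f$ for weak contrast}

As the contrast tends to zero, \req{lnf} involves only the $\phi_0^2$ coefficient of $c(\phi_0)$. The estimates of Sec.~3 apply to this coefficient as well, since they are uniform after division by $\phi_0^2$. Because $c$ does not depend on $x$, we may put $x=0$. At order $\phi_0^2$ we have $\int_0^\infty dr\,S_m=\phi_0^2\int_0^\infty dr\,g_m^2$, and therefore
\beq
\int_0^\infty dy\,(B-\bar B)=\phi_0^2\sum_{|m|\le f/\eta}\int_0^\infty dr\,g_m^2+o(1).
\label{match}
\eeq
We evaluate the two sides separately.

For the right side we use the addition theorem, as was done in Ref.~\cite{KR}. For $0<\epsilon<1$, Eq.~\req{add} and Parseval's formula give
\beq
\sum_m\int_0^\infty\! dr\,r^{-\epsilon}g_m^2
=\frac{\Gamma(\epsilon)}{\Gamma(\frac{1+\epsilon}2)^2}\cdot
\frac{\Gamma(\frac{5-\epsilon}2)\,\Gamma(\frac{3-\epsilon}2)^2\,\Gamma(\frac{1-\epsilon}2)}{2^\epsilon\,\Gamma(3-\epsilon)} .
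\eeq
The two factors come from the $\theta$ integral and from $\int_0^\infty Z^{2-\epsilon}K_1^2\,dZ$. If $g_m$ is replaced by $r^2/2p^3$ and $m=0$ is omitted, the sum becomes
\[
\tfrac18\,\zeta_R(1+\epsilon)\,\Gamma\!\left(\tfrac{5-\epsilon}2\right)\Gamma\!\left(\tfrac{1+\epsilon}2\right),
\]
where $\zeta_R$ is the Riemann zeta function. The difference of the two series converges absolutely at $\epsilon=0$. Expanding the gamma functions, we find that its value there is $(3\pi/32)(5\ln2-\frac12)$. With $\gamma$ denoting Euler's constant,
\beq
\sum_{|m|\le m_0}\int_0^\infty dr\,g_m^2=\frac{3\pi}{32}\left(\ln m_0+\gamma+5\ln2-\tfrac12\right)+o(1).
\label{sharp}
\eeq

For the left side, the bounds \req{bounds} coincide at order $\phi_0^2$, so $\int_0^\infty dy\,B=2aJ[\phi]$. The two-dimensional Fourier transform of $q$ is the finite part of $-1/(2\pi\rho^3)$. Writing $q^3|\tilde\phi|^2=q\,|\widetilde{\nabla\phi}|^2$, we obtain
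\beq
\int_0^\infty dy\,B=-\frac{\pi\phi_0^2}8\left\langle e^{-\eta(s+s')/2}\,\Omega\big(\eta(s-s')\big)\right\rangle .
\eeq
Here $\langle\,\cdot\,\rangle$ is the Hadamard finite part of $\int\!\!\int ds\,ds'\,h'(s)h'(s')(\,\cdot\,)$, and
\beq
\Omega(u)=\int_0^{2\pi}\frac{\cos\theta\,d\theta}{(2\cosh u-2\cos\theta)^{3/2}}
=\frac{2\cosh u\,\cosh(u/2)}{\sinh^2u}\,{\sf E}-\frac{{\sf K}}{\cosh(u/2)} .
\eeq
The complete elliptic integrals ${\sf E}$ and ${\sf K}$ have modulus $1/\cosh(u/2)$. Their expansions near modulus one give
\[
\Omega(u)=\frac2{u^2}+\frac34\ln\frac{|u|}8+\frac{11}{24}+o(1).
\]
The resulting term of order $\eta^{-2}$ is $\int dy\,\bar B$. The term of order $\eta^{-1}$ vanishes because $h'$ is even. Therefore
\beq
\int_0^\infty dy\,(B-\bar B)=\frac{3\pi\phi_0^2}{32}\left[\ln\frac8\eta-\frac{11}{18}
-\left\langle\ln|s-s'|+\frac{(s+s')^2}{3(s-s')^2}\right\rangle\right]+o(1).
\eeq
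Comparison with \req{match} and \req{sharp} yields
\beq
\ln f=-\gamma-2\ln2-\frac19-\left\langle\ln|s-s'|+\frac{(s+s')^2}{3(s-s')^2}\right\rangle .
\eeq
For weak contrast, $f$ thus depends only on the shape of the wall and not on the dispersion law.

\end{document}
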